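\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\word}[1]{\textnormal{\texttt{#1}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\uv}{\mathbf{e}}

\title{The Threshold for Avoiding Tangrams over Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A \emph{tangram} is a nonempty word in which each letter occurs an even number of times. Its \emph{cut number} is the least number of cuts that divide it into pieces from which two equal words can be assembled. The least size of an alphabet over which some infinite word avoids all tangrams of cut number at most $k$ is denoted $t(k)$. D\k{e}bski, Grytczuk, Pawlik, Przyby{\l}o, and \'{S}leszy\'{n}ska-Nowak determined $t(k)$ up to a factor of about $1024$. We prove that
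\[
t(k)=\big\lceil \log_2k+\log_2\log_2k-\log_2\log_2\log_2k+1+o(1)\big\rceil .
\]
This leaves at most two candidates for $t(k)$ when $k$ is large, and gives the exact value for a set of integers $k$ of density $1$.
\end{abstract}

\section{Introduction}

Our terminology for words follows~\cite{Lothaire}. We write $A_q$ for the alphabet $\{\word{1},\word{2},\dots,\word{q}\}$, and $|w|$ for the length of the word $w$. A \emph{factor} of $w$ is a block of consecutive letters of $w$, and a \emph{square} is a nonempty word of the form $UU$. All logarithms are to base $2$.

A nonempty word $T$ is a \emph{tangram} if every letter occurs in $T$ an even number of times. Equivalently, the letters of $T$ can be rearranged to form a square. The \emph{cut number} of a tangram $T$ is the least $c\geq 1$ for which there are a factorization $T=F_1F_2\cdots F_{c+1}$ into nonempty \emph{pieces}, a permutation $\pi$ of $\{1,\dots,c+1\}$, and an index $j$ such that
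\[
F_{\pi(1)}\cdots F_{\pi(j)}=F_{\pi(j+1)}\cdots F_{\pi(c+1)}.
\]
The pieces need not be equal in pairs. For example, the tangram $\word{121233}$ has cut number $2$, since it is not a square and it can be cut into $\word{12}$, $\word{123}$, and $\word{3}$. A \emph{$k$-tangram} is a tangram of cut number at most $k$, and a word is \emph{$k$-tangram-free} if none of its factors is a $k$-tangram.

The $1$-tangrams are the squares, which Thue~\cite{Thue} showed to be avoidable over three letters. On the other hand, tangrams as a whole cannot be avoided over any finite alphabet. Indeed, a word of length $2^q$ over $A_q$ has $2^q+1$ prefixes, and two of these must have the same letter counts modulo $2$. Thus
\begin{equation}\label{Pigeonhole}
\text{every word of length $2^q$ over $A_q$ has a tangram as a factor.}
\end{equation}
To measure the passage from squares to arbitrary tangrams, D\k{e}bski, Grytczuk, Pawlik, Przyby{\l}o, and \'{S}leszy\'{n}ska-Nowak~\cite{Debski} introduced the function
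\[
t(k)=\min\{q\colon\ \text{there is an infinite $k$-tangram-free word over $A_q$}\}.
\]
The following are the best results on $t(k)$ known to us:
\begin{itemize}
\item $t(1)=t(2)=3$ (Thue~\cite{Thue}, D\k{e}bski et al.~\cite{Debski});
\item $t(3)=t(4)=4$ (Ochem and Pierron~\cite{OchemPierron});
\item $t(k)\leq k+1$ for $k\geq 4$, by means of Dejean's theorem on repetition thresholds (D\k{e}bski et al.~\cite{Debski}); and
\item $\log(k+2)\leq t(k)\leq 1024\lceil\log k+\log\log k\rceil$ for $k\geq 3$ (D\k{e}bski et al.~\cite{Debski}).
\end{itemize}
The last lower bound comes from~(\ref{Pigeonhole}), by cutting a tangram into single letters. The last upper bound combines Zimin words with entropy compression. These bounds give the order of magnitude of $t(k)$, but leave open even its leading term.

Here we determine $t(k)$ for large $k$, up to a vanishing error inside a ceiling. Put
\[
\lambda(k)=\log k+\log\log k-\log\log\log k+1.
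\]

\begin{theorem}\label{main}
There is a constant $C$ such that, for all sufficiently large $k$,
\[
\left\lceil\lambda(k)-\frac{C}{\log\log k}\right\rceil\leq t(k)\leq\left\lceil\lambda(k)+\frac{C}{\log\log k}\right\rceil.
\]
In particular, the integers $k$ with $t(k)=\lceil\lambda(k)\rceil$ have natural density $1$.
\end{theorem}

Thus $t(k)$ is asymptotic to $\log k$, although $t(k)-\log k$ tends to infinity. It is more natural to fix the alphabet and ask for the threshold value of $k$. For $q\geq 3$, let $K(q)$ be the largest $k$ such that $t(k)\leq q$. Theorem~\ref{main} is a consequence of the following estimate.

\begin{theorem}\label{threshold}
For all sufficiently large $q$, we have
\[
\frac{2^{q-1}}{q}(\log q-8)\leq K(q)\leq\frac{2^{q-1}}{q}(\log q+1).
\]
\end{theorem}

A simpler form of our construction gives a fully explicit bound, which replaces the factor $1024$ by an additive constant. It also improves on $k+1$ for every $k\geq 11$.

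\begin{theorem}\label{explicit}
For every $k\geq 9$, we have $t(k)\leq\lceil\log k+\log\log k\rceil+5$.
\end{theorem}

The paper is organized as follows. Section~\ref{Review} recalls a device from the work of Carpi~\cite{Carpi} and of Mol and Rampersad~\cite{MolRampersad} on repetition thresholds, together with the counting tools that we combine with it. In Section~\ref{Cutting}, we show how to cut any short tangram economically, which gives the upper bound on $K(q)$. In Section~\ref{Construction}, we construct $k$-tangram-free words and complete the proofs of all three theorems. We close with some remaining questions.

\section{Carpi's ruler and the length of kernel words}\label{Review}

Carpi~\cite{Carpi} reduced Dejean's conjecture over large alphabets to a problem about \emph{kernel words}, in which every letter occurs a multiple of $4$ times. In his solution, and in its adaptation to circular words by Mol and Rampersad~\cite[Section~3]{MolRampersad}, a sparse set of positions carries a ``ruler'' that records the largest power of $4$ dividing the position. The ruler alone forces the length of every kernel factor to be divisible by a number that is exponential in the size of the alphabet, however the other positions are filled. Those positions are then free to be used against long repetitions.

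Tangrams are the nonempty kernel words for the modulus $2$, and we follow the same plan. For $r\geq 1$ and $j\geq 1$, define
\[
\rho_r(j)=\max\{i\in\{1,\dots,r\}\colon\ 2^{i-1}\text{ divides }j\}.
\]
The next lemma is the analogue for the modulus $2$ of the divisibility lemma in~\cite[Lemma~9.3]{Carpi} and~\cite[Section~3]{MolRampersad}. It is also a classical property of the reflected Gray code and of the Zimin words used in~\cite{Debski}.

\begin{lemma}\label{Ruler}
Let $j\geq 0$ and $n\geq 1$. The word $\rho_r(j+1)\rho_r(j+2)\cdots\rho_r(j+n)$ is a tangram if and only if $2^r$ divides $n$.
\end{lemma}

\begin{proof}
For $1\leq i\leq r$, let $N_i$ be the number of letters of the word that are at least $i$. The word is a tangram if and only if every $N_i$ is even. Now $N_i$ counts the multiples of $2^{i-1}$ among $j+1,\dots,j+n$, so $N_i=n/2^{i-1}$ whenever $2^{i-1}$ divides $n$. If $2^r$ divides $n$, then every $N_i$ is even. Otherwise, the largest power of $2$ dividing $n$ is $2^{i-1}$ for some $i\leq r$, and this $N_i$ is odd.
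\end{proof}

In~\cite{Carpi,MolRampersad}, the free positions carry a Toeplitz word. We fill them by a counting argument instead, which rests on the scarcity of long $k$-tangrams. A word \emph{respects} a pairing of its positions if paired positions carry equal letters.

\begin{lemma}\label{Pairings}
Let $n>k$ be even. There is a collection of at most $(k+1)n^k$ partitions of $\{1,\dots,n\}$ into pairs such that every $k$-tangram of length $n$ respects one of them. In particular, there are at most $(k+1)n^kq^{n/2}$ such $k$-tangrams over $A_q$.
\end{lemma}

\begin{proof}
Additional cuts do no harm, so a $k$-tangram of length $n$ can be cut into exactly $k+1$ nonempty pieces that form a square in some order. There are $\binom{n-1}{k}(k+1)!\leq(k+1)n^k$ ways to choose the cuts and the order. For each choice, pair the two positions that are moved to places $i$ and $i+n/2$, for $1\leq i\leq n/2$.
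\end{proof}

The following lemma is an instance of a counting method that is standard in pattern avoidance; see Bell and Goh~\cite{BellGoh} and Rosenfeld~\cite{Rosenfeld}.

\begin{lemma}\label{Counting}
For each $j\geq 1$, let $\mathcal{B}_j$ be a set of $H$ words of length $B$, called \emph{blocks}. Suppose that, for all $j\geq i\geq 1$, at most $E_i$ words in $\mathcal{B}_{j-i+1}\cdots\mathcal{B}_j$ contain a $k$-tangram that begins in the first block and ends in the last. Suppose also that some real number $\beta\geq 1$ satisfies
\begin{equation}\label{Condition}
\sum_{i\geq 1}E_i\beta^{1-i}\leq H-\beta.
\end{equation}
Then $\mathcal{B}_1\cdots\mathcal{B}_j$ contains at least $\beta^j$ words that are $k$-tangram-free, for every $j$. Consequently, some infinite word in $\mathcal{B}_1\mathcal{B}_2\cdots$ is $k$-tangram-free.
\end{lemma}

\begin{proof}
Let $g_j$ be the number of $k$-tangram-free words in $\mathcal{B}_1\cdots\mathcal{B}_j$, with $g_0=1$. We prove by induction that $g_j\geq\beta g_{j-1}$. There are $Hg_{j-1}$ ways to append a block of $\mathcal{B}_j$ to a word counted by $g_{j-1}$. If the result contains a $k$-tangram, then this tangram ends in block $j$ and begins in block $j-i+1$ for some $i$, and the first $j-i$ blocks form a $k$-tangram-free word. The inductive hypothesis gives $g_{j-i}\leq\beta^{1-i}g_{j-1}$, so
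\[
g_j\geq Hg_{j-1}-\sum_{i=1}^jE_ig_{j-i}\geq\Big(H-\sum_{i\geq 1}E_i\beta^{1-i}\Big)g_{j-1}\geq\beta g_{j-1}.
\]
The last statement follows from K\H{o}nig's lemma.
\end{proof}

Finally, we need a well-known consequence of van der Waerden's inequality for permanents. It is the only substantial result that we use without proof.

\begin{proposition}[Egorychev~\cite{Egorychev}, Falikman~\cite{Falikman}]\label{Permanent}
A $\Delta$-regular bipartite graph with $N$ vertices on each side has at least $N!\,(\Delta/N)^N\geq(\Delta/e)^N$ perfect matchings.
\end{proposition}

\section{Cutting short tangrams over \texorpdfstring{$q$}{q} letters}\label{Cutting}

In view of~(\ref{Pigeonhole}), we can bound $K(q)$ from above by bounding the cut number of every tangram of length at most $2^q$ over $A_q$. If such a tangram is cut into pieces of length $\ell$, where $q^\ell$ is much smaller than $2^q$, then almost all of the pieces can be matched with equal pieces. This argument loses a factor of $2$. To recover it, we use pieces of length $2\ell$, and lay them in two rows that are staggered like bricks.

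\begin{lemma}\label{Bricks}
Let $\ell$ and $g$ be positive integers, and let $T$ be a tangram of length $n$ over $A_q$. Put $m=\lfloor n/((2g+1)\ell)\rfloor$ and $Q=q^\ell$. Then the cut number of $T$ is at most
\[
\frac{n}{2\ell}+(2g+1)\ell+2m\ell+2g\ell\sqrt{mQ}+2\ell Q.
\]
\end{lemma}

\begin{proof}
Write $T=S_1S_2\cdots S_mR$, where $|R|<(2g+1)\ell$ and
\[
S_j=b_{j,1}b_{j,2}\cdots b_{j,2g+1},\qquad |b_{j,i}|=\ell.
\]
We work in $\mathbb{R}^Q$, with a standard basis vector $\uv(b)$ for each word $b$ of length $\ell$ over $A_q$. Put
\[
v_j=\sum_{i=2}^{2g}(-1)^{i+1}\uv(b_{j,i}),
\]
so that $\|v_j\|_2\leq 2g$. The average of $\|\sum_j\varepsilon_jv_j\|_2^2$ over all choices of signs $\varepsilon_j\in\{1,-1\}$ is $\sum_j\|v_j\|_2^2\leq 4g^2m$. By the Cauchy--Schwarz inequality, we may therefore fix signs such that
\begin{equation}\label{Signs}
\Big\|\sum_{j=1}^m\varepsilon_jv_j\Big\|_1\leq 2g\sqrt{mQ}.
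\end{equation}

Cut each $S_j$ into $g$ \emph{bricks} of length $2\ell$ and one leftover piece of length $\ell$. The leftover piece is $b_{j,2g+1}$ if $\varepsilon_j=1$, and it is $b_{j,1}$ if $\varepsilon_j=-1$. Form a directed multigraph on the $Q$ words of length $\ell$, with one arc from $x$ to $y$ for each brick $xy$, where $|x|=|y|=\ell$. Consider the vector whose entries are the outdegrees minus the indegrees. The bricks of $S_j$ contribute $v_j+\uv(b_{j,1})$ to this vector if $\varepsilon_j=1$, and they contribute $-v_j-\uv(b_{j,2g+1})$ if $\varepsilon_j=-1$. By~(\ref{Signs}), its $1$-norm $I$ satisfies
\[
I\leq 2g\sqrt{mQ}+m.
\]
Adding $I/2$ auxiliary arcs makes every outdegree equal to the corresponding indegree. Take an Euler circuit in each component that has an arc, and then delete the auxiliary arcs. This partitions the original arcs into at most $I/2+Q$ directed trails.

Consider one of these trails, whose bricks are
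\[
x_0x_1,\quad x_1x_2,\quad\dots,\quad x_{h-1}x_h.
\]
Cut $x_0$ from the first brick and $x_h$ from the last, and declare these two words to be leftover pieces. If $h=1$, then nothing remains. If $h\geq 2$, then what remains is the list of $h$ pieces
\[
x_1,\quad x_1x_2,\quad\dots,\quad x_{h-2}x_{h-1},\quad x_{h-1}.
\]
The odd-numbered pieces of this list spell $x_1x_2\cdots x_{h-1}$, and so do the even-numbered pieces. Treating every trail in this way, we assemble two equal words from at most $gm\leq n/(2\ell)$ pieces.

The unused letters of $T$ are those in $R$ and in the leftover pieces. Their number is at most
\[
(2g+1)\ell+m\ell+2\ell(I/2+Q)\leq(2g+1)\ell+2m\ell+2g\ell\sqrt{mQ}+2\ell Q.
\]
Since $T$ is a tangram and the two assembled words are equal, every letter of $A_q$ occurs an even number of times among the unused letters. We cut the unused part into single letters, and append half of the copies of each letter to each of the two words, in the same order. The cut number of $T$ is less than the total number of pieces, which proves the lemma.
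\end{proof}

\begin{proposition}\label{Upper}
As $q\to\infty$, every word of length $2^q$ over $A_q$ contains a tangram of cut number at most $2^{q-1}(\log q+o(1))/q$.
\end{proposition}

\begin{proof}
By~(\ref{Pigeonhole}), the word contains a tangram of some length $n\leq 2^q$. Apply Lemma~\ref{Bricks} with
\[
\ell=\lfloor q/\log q\rfloor-6\qquad\text{and}\qquad g=q^2.
\]
For large $q$, we have $1\leq\ell\leq q$, $Q\leq 2^q/q^6$, and $m\ell\leq 2^q/(2q^2)$. Hence
\[
2g\ell\sqrt{mQ}=2q^2\sqrt{\ell\cdot m\ell\cdot Q}\leq\sqrt{2}\cdot\frac{2^q}{q^{3/2}},
\]
and the terms $(2g+1)\ell$, $2m\ell$, and $2\ell Q$ are all $O(2^q/q^2)$. The main term satisfies
\[
\frac{n}{2\ell}\leq\frac{2^{q-1}\log q}{q-7\log q}=\frac{2^{q-1}}{q}\big(\log q+o(1)\big).\qedhere
\]
\end{proof}

\section{Constructing \texorpdfstring{$k$}{k}-tangram-free words over \texorpdfstring{$q$}{q} letters}\label{Construction}

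We begin with the simplest way of combining Lemma~\ref{Ruler} with Lemma~\ref{Counting}. The ruler occupies every second position, and two further letters are used in between.

\begin{proof}[Proof of Theorem~\ref{explicit}]
Let $r=\lceil\log k+\log\log k\rceil+3$ and $n_0=2^{r+1}$, so that $n_0\geq 16k\log k$. We work over $A_{r+2}$. Let $z_j$ be the \emph{ruler letter} $2+\rho_r(j)$, and let $\mathcal{B}_j=\{\word{1}z_j,\word{2}z_j\}$. We apply Lemma~\ref{Counting} with $H=2$ and $\beta=15/8$.

Let $T$ be a tangram of length $n$ that occurs in a product of consecutive blocks. Since $n$ is even, exactly $n/2$ of its letters are ruler letters, and these form a tangram by themselves. By Lemma~\ref{Ruler}, the length $n$ is a multiple of $n_0$. Once the location of $T$ is fixed, its ruler letters are determined. A pairing respected by $T$ must pair the other $n/2$ positions among themselves. By Lemma~\ref{Pairings}, at most
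\[
F_n=(k+1)n^k2^{n/4}
\]
different $k$-tangrams can occur at this location. Either $T$ consists of $n/2$ complete blocks, or it meets $n/2+1$ blocks and omits one freely chosen letter at the start of the first. As $\sqrt{2}/\beta<2^{-2/5}$, we can therefore choose the numbers $E_i$ so that
\[
\sum_{i\geq 1}E_i\beta^{1-i}\leq\sum_{n}F_n\big(\beta^{1-n/2}+2\beta^{-n/2}\big)\leq\frac{31}{8}(k+1)\sum_nn^k2^{-n/5},
\]
where $n$ runs over the positive multiples of $n_0$.

Put $y=n_0^k2^{-n_0/5}$. The function $x/5-k\log x$ is increasing for $x\geq 8k$, so for $k\geq 9$ we have
\[
-\log y\geq k\big(2.2\log k-4-\log\log k\big)\geq 1.3k\geq 5+\log(k+1).
\]
(The expression in parentheses is increasing in $k$, and exceeds $1.3$ at $k=9$.) Thus $y\leq 1/(32(k+1))$. Since $jn_0\leq n_0^j$ for all $j\geq 1$, we obtain
\[
\sum_{i\geq 1}E_i\beta^{1-i}\leq\frac{31}{8}(k+1)\frac{y}{1-y}\leq\frac18=H-\beta.
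\]
So Lemma~\ref{Counting} provides an infinite $k$-tangram-free word over $A_{r+2}$.
\end{proof}

To match Proposition~\ref{Upper}, we need a word in which every tangram has length at least about $2^q$, and yet almost every position offers a number of choices proportional to $q$. We reserve only about $\log q$ letters for the ruler, and fill the gaps with words of maximum length that contain no tangram at all.

Let $\uv_1,\dots,\uv_d$ be the standard basis of $\F_2^d$. A word over $A_d$ describes a walk from $0$ in the $d$-dimensional hypercube, where the letter $a$ stands for the step $x\mapsto x+\uv_a$. The word contains no tangram if and only if the walk repeats no vertex. Let $\mathcal{H}_d$ be the set of words of length $2^d-1$ over $A_d$ that contain no tangram. These words correspond to the Hamiltonian paths starting at $0$.

Feder and Subi~\cite{FederSubi} showed that the hypercube has at least $(cd/\log\log d)^{2^d}$ Hamiltonian cycles, for a constant $c>0$ and large $d$. Their bound would give Theorem~\ref{main} with a slightly weaker error term. The next lemma removes the factor $\log\log d$. Its proof uses the familiar technique of assembling a cycle cover from perfect matchings and then joining the cycles, with the ruler deciding which directions are allowed at each step.

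\begin{lemma}\label{Hamiltonian}
As $d\to\infty$, we have $\log|\mathcal{H}_d|\geq 2^d\big(\log(d/(4e))-o(1)\big)$.
\end{lemma}

\begin{proof}
Let $d$ be large, let $r=\lceil 2\log d\rceil$, and write $\rho$ for $\rho_r$. Note that $2^r\geq d^2>2d$. Partition $A_d$ into classes $C_1,\dots,C_r$, where
\[
|C_i|=1+\lfloor(d-r)/2^i\rfloor\qquad\text{for $2\leq i\leq r$},
\]
and $C_1$ consists of the remaining letters. Then $|C_i|\geq(d-r)/2^i$ for every $i$, including $i=1$. Choose a representative $a_i\in C_i$ for each $i$. Let $\varphi\colon\F_2^d\to\F_2^r$ be the linear map that sends $\uv_a$ to the $i$th basis vector whenever $a\in C_i$. It is surjective, and its kernel is spanned by the vectors $\uv_a+\uv_{a_i}$, where $1\leq i\leq r$ and $a\in C_i\setminus\{a_i\}$.

For $0\leq j\leq 2^r$, let $\gamma_j\in\F_2^r$ be the vector of letter counts modulo $2$ of the word $\rho(1)\cdots\rho(j)$, and let $V_j=\varphi^{-1}(\gamma_j)$. By Lemma~\ref{Ruler}, the \emph{layers} $V_0,\dots,V_{2^r-1}$ partition $\F_2^d$, and $V_{2^r}=V_0=\ker\varphi$. Each layer has $2^{d-r}$ elements. For $1\leq j\leq 2^r$, the edges of the hypercube between $V_{j-1}$ and $V_j$ are those from $x\in V_{j-1}$ to $x+\uv_a$, where $a\in C_{\rho(j)}$. They form a regular bipartite graph $G_j$ of degree $|C_{\rho(j)}|$. A choice of a perfect matching $M_j$ in every $G_j$ defines a permutation $\sigma$ of $\F_2^d$, which sends each vertex of $V_{j-1}$ to its partner in $V_j$.

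We claim that, for any choice of the matchings $M_j$ with $j>2d$, the matchings $M_1,\dots,M_{2d}$ can be chosen so that $\sigma$ is a single cycle.

To start with, for every $j\leq 2d$ let $M_j$ be the matching $x\mapsto x+\uv_{a_{\rho(j)}}$. For each $i$, at least $\lfloor 2d/2^i\rfloor\geq|C_i|-1$ of the indices $j\leq 2d$ satisfy $\rho(j)=i$. So we can assign distinct indices $j(a)\leq 2d$ to the letters $a$ that are not representatives, in such a way that $a\in C_{\rho(j(a))}$. For $a\in C_i\setminus\{a_i\}$ and $x\in V_{j(a)-1}$, call the pair
\[
\{x,\ x+\uv_a+\uv_{a_i}\}\subseteq V_{j(a)-1}
\]
a \emph{switch}. Distinct switches are disjoint. To \emph{toggle} a switch is to interchange the images of its two elements under $\sigma$. Both elements then move in direction $a$ rather than $a_i$, so $M_{j(a)}$ remains a perfect matching of $G_{j(a)}$.

Form a multigraph whose vertices are the cycles of the initial permutation $\sigma$, with an edge for each switch, joining the cycles that contain its two elements. Every cycle meets $V_0$. For $j\leq 2d$, the map $\sigma^{j-1}$ acts on $V_0$ as a translation. Hence, for every $y\in V_0$ and every $a\in C_i\setminus\{a_i\}$, there is a switch that joins the cycle of $y$ to the cycle of $y+\uv_a+\uv_{a_i}$. The vectors $\uv_a+\uv_{a_i}$ span $V_0$, so the multigraph is connected. Toggle the switches of a spanning tree one at a time. Each toggle interchanges the images of two points that currently lie on different cycles, and so merges these two cycles. At the end a single cycle remains, and the claim follows.

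The first $2^d-1$ steps of this cycle, starting from $0$, spell a word of $\mathcal{H}_d$. This word determines the cycle, and hence the matchings $M_j$ with $j>2d$. By Proposition~\ref{Permanent},
\[
\log|\mathcal{H}_d|\geq 2^{d-r}\sum_{j=2d+1}^{2^r}\log\frac{|C_{\rho(j)}|}{e}\geq 2^{d-r}\sum_{j=2d+1}^{2^r}\Big(\log\frac{d-r}{e}-\rho(j)\Big).
\]
Since $\sum_{j=1}^{2^r}\rho(j)=\sum_{i=1}^r2^{r-i+1}<2^{r+1}$ and $2^r\geq d^2$, we conclude that
\[
\log|\mathcal{H}_d|\geq 2^d\left(\Big(1-\frac2d\Big)\log\frac{d-r}{e}-2\right)=2^d\Big(\log\frac{d}{4e}-o(1)\Big).\qedhere
\]
\end{proof}

We can now give the main construction.

\begin{proposition}\label{Lower}
Let $q$ be sufficiently large, and let $k=\lfloor 2^{q-1}(\log q-7)/q\rfloor$. Then there is an infinite $k$-tangram-free word over $A_q$.
\end{proposition}

\begin{proof}
Put $s=\lceil\log q\rceil$, $d=q-s$, and $B=2^d$, so that $B\leq 2^q/q$. Let $z_j$ be the ruler letter $d+\rho_s(j)$, and let
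\[
\mathcal{B}_j=\{hz_j\colon\ h\in\mathcal{H}_d\}.
\]
Each $\mathcal{B}_j$ consists of $H=|\mathcal{H}_d|$ words of length $B$ over $A_q$. Put $\beta=H/2$. Since $d/q\to 1$ and $4e<11$, Lemma~\ref{Hamiltonian} shows that for large $q$ we have
\begin{equation}\label{Beta}
\beta\geq(q/11)^B\geq 1.
\end{equation}

Let $T$ be a tangram that occurs in a product of consecutive blocks. No word of $\mathcal{H}_d$ contains a tangram, so $T$ contains a ruler letter. The ruler letters of $T$ form a tangram by themselves, so by Lemma~\ref{Ruler} there are at least $2^s$ of them. It follows that $|T|>n_0$, where
\[
n_0=(2^s-1)B=2^q-B\geq 2^q(1-1/q).
\]
In particular, we have $|T|>k$.

Next we count the products of $i$ blocks that contain a $k$-tangram $T$ beginning in the first block and ending in the last. Fix the length $n$ of $T$, and its starting position in the first block, for which there are $B$ choices. These data determine $i$, and $i\geq n/B$. By Lemma~\ref{Pairings}, there are at most $(k+1)n^kq^{n/2}$ choices for $T$. Fewer than $2B$ letters of the product lie outside $T$, and there are at most $q^{2B}$ choices for these. By~(\ref{Beta}), we have $\beta^{-i}\leq(11/q)^n$. So we can choose the numbers $E_i$ in Lemma~\ref{Counting} so that
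\[
\sum_{i\geq 1}E_i\beta^{1-i}\leq\beta\sum_{n>n_0}P_n,\qquad\text{where}\quad P_n=B(k+1)q^{2B}\,n^k\left(\frac{11}{\sqrt q}\right)^n.
\]

In the following estimates, the terms $o(1)$ tend to $0$ as $q\to\infty$, uniformly in $n>n_0$. First,
\[
\frac1n\log\big(B(k+1)q^{2B}\big)=O\Big(\frac{\log q}{q}\Big)=o(1).
\]
Second, the function $(\log x)/x$ is decreasing for $x\geq 3$, and $\log n_0\leq q$. Hence
\[
\frac{k\log n}{n}\leq\frac{kq}{n_0}\leq\frac{\log q-7}{2(1-1/q)}=\frac{\log q}{2}-\frac72+o(1).
\]
Combining the two estimates, we find that
\[
\frac{\log P_n}{n}\leq\log 11-\frac72+o(1).
\]
As $\log 11<3.46$, we have $P_n\leq 2^{-n/30}$ for all $n>n_0$ once $q$ is large. Therefore $\sum_{n>n_0}P_n\leq 1$ for large $q$. Since $H-\beta=\beta$, condition~(\ref{Condition}) holds, and Lemma~\ref{Counting} gives the required word.
\end{proof}

Theorem~\ref{threshold} is immediate from Propositions~\ref{Upper} and~\ref{Lower}. It remains to invert it.

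\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{threshold}, as $p\to\infty$ we have
\begin{equation}\label{LogK}
\log K(p)=p-1-\log p+\log\log p+O(1/\log p).
\end{equation}
Let $k$ be large, and put $q=t(k)$. Then $q$ is large too, since $q\geq\log(k+2)$, and we have $K(q-1)<k\leq K(q)$. From~(\ref{LogK}), we first obtain $q=\log k+O(\log\log k)$. Substituting this into the logarithms on the right side of~(\ref{LogK}), we find that
\[
\log K(p)-\log k=p-\lambda(k)+O(1/\log\log k)\qquad\text{for $p\in\{q-1,q\}$}.
\]
The left side is negative for $p=q-1$ and nonnegative for $p=q$. So there is a constant $C$ such that
\[
\lambda(k)-\frac{C}{\log\log k}\leq q<\lambda(k)+1+\frac{C}{\log\log k}.
\]
Since $q$ is an integer, the stated bounds follow.

In particular, we have $t(k)=\lceil\lambda(k)\rceil$ unless $\lambda(k)$ lies within $C/\log\log k$ of an integer. For large $x$, the function $\lambda$ increases by at most $2$ on the interval $[x,2x]$, and its derivative there is at least $1/(2x)$. Thus only $O(x/\log\log x)$ integers in this interval are exceptional, and the exceptions have density $0$.
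\end{proof}

\begin{remark}
Lemma~\ref{Counting} and~(\ref{Beta}) give more than existence. For $q$ and $k$ as in Proposition~\ref{Lower}, there are at least $(q/11)^n$ words of length $n$ over $A_q$ that are $k$-tangram-free, whenever $B$ divides $n$. By Proposition~\ref{Upper}, multiplying $k$ by a factor of $1+O(1/\log q)$ leaves no such words of length $2^q$.
\end{remark}

\section{Conclusion}

We have determined the largest cut number that can be avoided over $q$ letters to be $K(q)=2^{q-1}(\log q+O(1))/q$, and with it the exact value of $t(k)$ for almost all $k$. We do not know whether $qK(q)/2^{q-1}-\log q$ has a limit. Our asymptotic results also say nothing about small cases, and as far as we know $t(5)$ is still undetermined.

The words of Section~\ref{Construction} are obtained by counting, whereas those of Carpi~\cite{Carpi} and of Mol and Rampersad~\cite{MolRampersad} are explicit. It would be interesting to find an equally explicit family of $k$-tangram-free words over $(1+o(1))\log k$ letters. One could also ask for circular $k$-tangram-free words of every sufficiently large length.

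Finally, tangrams are the first case of a more general notion. For $r\geq 2$, a word in which every letter occurs a multiple of $r$ times can be cut into pieces that form $r$ equal words, and the case $r=4$ gives the kernel words of Carpi. The analogue of~(\ref{Pigeonhole}) holds with $r^q$ in place of $2^q$. The threshold for avoiding such words with at most $k$ cuts remains to be found for $r\geq 3$. A sharp answer would seem to require a version of Lemma~\ref{Bricks} with $r$ staggered rows.

\end{document}
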